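\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\FL}{\mathcal{F}L}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Smooth nonlinear operations on modulation spaces]
{Smooth nonlinear operations on modulation spaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{modulation spaces, composition operators}
\subjclass[2020]{42B35, 47H30}

\begin{abstract}
Kato, Sugimoto and Tomita proved that $f\mapsto F(f)$, with $F$ smooth and
$F(0)=0$, sends real-valued elements of $M^{p,q}_s(\R^n)$ into
$M^{p,q}_s(\R^n)$ if $s>n/q'$, $q\geq 4/3$, and $p,q$ are both finite or both
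infinite. We give a short elementary proof, which works for all
$1\leq p,q\leq\infty$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Given a space $X$ of functions on $\R^n$ and a function $F$ with $F(0)=0$, one
would like to know whether $F(f)=F\circ f$ lies in $X$ for every real-valued
$f\in X$. If $X$ is a multiplication algebra, power series settle the matter
for entire $F$. For $F$ that is merely smooth, the answer depends on the
algebra. It is positive for the Sobolev spaces $H^p_s$ with $1<p<\infty$ and
$s>n/p$ (Bony \cite{Bo}, Meyer \cite{Me}), and negative for the modulation
space $M^{1,1}_0$ (Bhimani--Ratnakumar \cite{BR}). For weighted modulation
spaces, Kato, Sugimoto and Tomita obtained the following.

\begin{theoremA}[{\cite[Theorem 1.1]{KST}}]
Suppose that either $1\leq p<\infty$ and $4/3\leq q<\infty$, or $p=q=\infty$,
and let $s>n/q'$. If $F\in C^\infty(\R)$ vanishes at $0$, then
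$F(f)\in M^{p,q}_s(\R^n)$ for every real-valued $f\in M^{p,q}_s(\R^n)$.
\end{theoremA}

Their proof first treats the Fourier Lebesgue spaces $\FL^q_s$. It uses Meyer's
paradifferential decomposition, the composition theorem for Sobolev spaces, and
a multiplier theorem of Hahn \cite{Ha}, which is the source of the number
$4/3$. A localization argument then leads to $M^{p,q}_s$.

Another route is to show that the norm of $e^{itf}$ grows polynomially in $t$,
and to write $F$ as a superposition of exponentials. This is the classical
method for operating functions; see Kahane \cite{Ka}, and Leblanc \cite{Le} for
weighted algebras on the circle. Reich and Sickel \cite[Section 4]{RS} carried
it out in $M^{p,q}_s$ for $1<p<\infty$, by a technique which they attribute to
Bourdaud (see also \cite{BRS}). They cut $f$ by sharp frequency projections
into one low and $2^n$ high frequency pieces. The high pieces are handled by
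product estimates in subalgebras with restricted spectrum, and the low piece by
a truncation of the exponential series. Kobayashi and Sato \cite{KS1,KS2}
studied operating functions on the periodic analogue of $\FL^q_s$ and, through
it, on certain modulation spaces.

The purpose of this note is to prove Theorem A in a simpler way. The
restrictions on $p$ and $q$ disappear in the process.

\begin{theorem}\label{thm mod}
Let $1\leq p,q\leq\infty$ and $s>n/q'$. If $F\in C^\infty(\R)$ vanishes at $0$,
then $F(f)\in M^{p,q}_s(\R^n)$ for every real-valued $f\in M^{p,q}_s(\R^n)$.
\end{theorem}

The statement for Fourier Lebesgue spaces, proved in \cite[Theorem 1.2]{KST}
for $q\geq4/3$, now comes as a consequence.

\begin{theorem}\label{thm fou}
Let $1<q\leq\infty$ and $s>n/q'$. If $F\in C^\infty(\R)$ vanishes at $0$, then
$F(f)\in\FL^q_s(\R^n)$ for every real-valued $f\in\FL^q_s(\R^n)$.
\end{theorem}

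We take the second route, and \cite{RS} is the closest earlier work. The use of
exponentials and the splitting of $f$ at a frequency depending on its norm are
found there. The simplification comes from three observations.
\begin{enumerate}
\item After one factor $f$ is taken out of $F(f)$, the problem lies in the
algebra $M^{\infty,q}_s$, which contains the constants. The exponent $p$ plays
no further role.
\item In this algebra the exponential of the low frequency part is estimated by
the chain rule alone.
\item The high frequency part only has to be controlled in the weaker norm of
$M^{\infty,1}_0$, and then the ordinary product estimate bounds its
exponential. No subalgebras or sharp projections are needed, and one smooth
cutoff suffices.
\end{enumerate}
The only facts about modulation spaces that we quote without proof are their
completeness and their independence of the window. We have not been able to
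compare our argument with the full texts of \cite{KS1,KS2,Le}, and we claim no
priority for the enlarged range of exponents.

Section \ref{sec2} fixes the notation and recalls some embeddings, and Section
\ref{sec3} recalls the product estimate. This material is standard, and the
proofs are included for completeness. Theorem \ref{thm mod} is proved in
Section \ref{sec4}, and Theorem \ref{thm fou} is deduced in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Basic notations}
Throughout, $1/q+1/q'=1$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The
constants implied by $\lesssim$ depend only on $n$, the exponents, and the two
functions $\phi,\chi$ fixed below. We put
$\mathcal Fu(\xi)=\widehat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$ and
$m(D)u=\mathcal F^{-1}[m\widehat u\,]$, and use the norms
\[
\|u\|_{C^K}=\max_{|\alpha|\leq K}\|\partial^\alpha u\|_{L^\infty},
\qquad
\|u\|_{\FL^q_s}=\|\langle\cdot\rangle^s\widehat u\|_{L^q}.
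\]
We fix a real, even $\chi\in C_0^\infty(\R^n)$ with $\chi(\xi)=1$ for
$|\xi|\leq2$. The Schwartz function $\kappa=\mathcal F^{-1}\chi$ is then
real-valued.

\subsection{Modulation spaces}
For a window $\phi\in\mathcal S\setminus\{0\}$ and $u\in\mathcal S'$, let
$V_\phi u(x,\xi)=\mathcal F[u\,\overline{\phi(\cdot-x)}](\xi)$. Feichtinger's
space $M^{p,q}_s$ \cite{Fe}, where $1\leq p,q\leq\infty$ and $s\in\R$, consists
of those $u\in\mathcal S'$ for which
\[
\|u\|_{M^{p,q}_s}
=\big\|\langle\xi\rangle^s\|V_\phi u(\cdot,\xi)\|_{L^p}\big\|_{L^q_\xi}<\infty.
\]
It is a Banach space, and any two windows give equivalent norms
\cite[Section 11.3]{Gr}. We fix $\phi$ such that $\widehat\phi$ is real and
supported in $\{|\xi|\leq1\}$, with $\widehat\phi(0)>0$ and
$\int\widehat\phi=1$. By Parseval's identity,
\[
|V_\phi u(x,\xi)|=|\Box_\xi u(x)|,
\qquad\text{where}\quad \Box_\xi=\widehat\phi(D-\xi).
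\]

\begin{lemma}\label{lem emb}
Let $1\leq p,q\leq\infty$ and $s>n/q'$. Then
\begin{enumerate}
\item[(i)] $M^{p,q}_s\hookrightarrow M^{p,1}_0\hookrightarrow L^p$;
\item[(ii)] $M^{p,q}_s\hookrightarrow M^{\infty,q}_s\hookrightarrow L^\infty$;
\item[(iii)] $\|u\|_{M^{\infty,q}_s}\lesssim\|u\|_{C^K}$ for every integer
$K>s+n$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem emb}]
(i) The first embedding is H\"older's inequality in $\xi$, since
$\langle\cdot\rangle^{-s}\in L^{q'}$. The second follows from the identity
$u=\int\Box_\xi u\,d\xi$ in $\mathcal S'$.

(ii) Since $\Box_\xi u=\chi(D-\xi)\Box_\xi u$, we have
$\|\Box_\xi u\|_{L^\infty}\leq\|\kappa\|_{L^{p'}}\|\Box_\xi u\|_{L^p}$. This
gives the first embedding, and the second is (i) with $p=\infty$.

(iii) For $|\alpha|\leq K$ we have
$|\xi^\alpha V_\phi u(x,\xi)|\leq
\|\partial^\alpha[u\,\overline{\phi(\cdot-x)}]\|_{L^1}\lesssim\|u\|_{C^K}$.
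Hence $|V_\phi u(x,\xi)|\lesssim\langle\xi\rangle^{-K}\|u\|_{C^K}$, and
$\langle\cdot\rangle^{s-K}\in L^q$.
\end{proof}

\section{Multiplication algebras}\label{sec3}

The following estimate and its proof go back to Toft \cite{To} and
Sugimoto--Tomita--Wang \cite{STW}; see also \cite[Section 3]{RS}.

\begin{proposition}\label{prop prod}
Let $1\leq p,p_1,p_2,q\leq\infty$, $1/p=1/p_1+1/p_2$ and $s\geq0$. For
$u,v\in L^\infty$,
\[
\|uv\|_{M^{p,q}_s}\lesssim
\|u\|_{M^{p_1,q}_s}\|v\|_{M^{p_2,1}_0}+\|u\|_{M^{p_1,1}_0}\|v\|_{M^{p_2,q}_s}.
\]
\end{proposition}

\begin{proof}[\bf Proof of Proposition \ref{prop prod}]
The functions $u\,\overline{\phi(\cdot-x)}$ and $v\,\overline{\phi(\cdot-x)}$
are in $L^2$, so
\[
V_{\phi^2}[uv](x,\cdot)=(2\pi)^{-n}\,V_\phi u(x,\cdot)*V_\phi v(x,\cdot).
\]
Put $a(\xi)=\|V_\phi u(\cdot,\xi)\|_{L^{p_1}}$ and
$b(\xi)=\|V_\phi v(\cdot,\xi)\|_{L^{p_2}}$. The Minkowski and H\"older
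inequalities give $\|V_{\phi^2}[uv](\cdot,\xi)\|_{L^p}\leq a*b(\xi)$. By
$\langle\xi\rangle^s\lesssim\langle\xi-\eta\rangle^s+\langle\eta\rangle^s$ and
Young's inequality,
\begin{equation}\label{young}
\|\langle\cdot\rangle^s(a*b)\|_{L^q}\lesssim
\|\langle\cdot\rangle^sa\|_{L^q}\|b\|_{L^1}
+\|a\|_{L^1}\|\langle\cdot\rangle^sb\|_{L^q}.
\end{equation}
Since $\phi^2$ is also a window, the proof is complete.
\end{proof}

When $s>n/q'$, Proposition \ref{prop prod} and Lemma \ref{lem emb} yield
\begin{equation}\label{alg}
\|uv\|_{M^{p,q}_s}\lesssim\|u\|_{M^{p_1,q}_s}\|v\|_{M^{p_2,q}_s},
\qquad 1/p=1/p_1+1/p_2 .
\end{equation}

\section{Proof of Theorem \ref{thm mod}}\label{sec4}

Fix $1\leq q\leq\infty$, $s>n/q'$ and an integer $K>s+n$, and write
\[
A=M^{\infty,1}_0,\qquad B=M^{\infty,q}_s,\qquad \varepsilon=s-n/q'>0.
\]
Thus $B\hookrightarrow A\hookrightarrow L^\infty$, the space $B$ contains the
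constants, and $B$ is a multiplication algebra. Theorem \ref{thm mod} will
follow at once from the next statement, in which $p$ does not appear.

\begin{proposition}\label{prop main}
If $G\in C^\infty(\R)$ and $f\in B$ is real-valued, then $G(f)\in B$.
\end{proposition}

The heart of the matter is the case of the exponential function.

\begin{lemma}\label{lem exp}
Put $N=1+K(1+1/\varepsilon)$. For every real-valued $f\in B$,
\[
\|e^{if}\|_B\lesssim(1+\|f\|_B)^N .
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem exp}]
Set $\lambda=1+\|f\|_B$ and $R=\lambda^{1/\varepsilon}\geq1$, and split
\[
f=g+h,\qquad g=\chi(D/R)f=R^n\kappa(R\,\cdot)*f .
\]

\noindent{\bf Step 1: low frequencies.}
The function $g$ is real-valued and smooth, and
\[
\|\partial^\alpha g\|_{L^\infty}
\leq R^{|\alpha|}\|\partial^\alpha\kappa\|_{L^1}\|f\|_{L^\infty}
\lesssim\lambda R^{|\alpha|},\qquad|\alpha|\leq K.
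\]
Since $|e^{ig}|=1$, the chain rule gives
$\|e^{ig}\|_{C^K}\lesssim(\lambda R)^K$. By Lemma \ref{lem emb} (iii),
\begin{equation}\label{low}
\|e^{ig}\|_B\lesssim(\lambda R)^K .
\end{equation}

\noindent{\bf Step 2: high frequencies.}
We have $\Box_\xi h=(1-\chi(D/R))\Box_\xi f$. Therefore
$\|\Box_\xi h\|_{L^\infty}\leq(1+\|\kappa\|_{L^1})\|\Box_\xi f\|_{L^\infty}$
for all $\xi$. Moreover $\Box_\xi h=0$ for $|\xi|\leq R$, because
$\chi(\cdot/R)=1$ on $\supp\widehat\phi(\cdot-\xi)$ for such $\xi$. Hence
$\|h\|_B\lesssim\lambda$ and, by H\"older's inequality,
\[
\|h\|_A\lesssim\int_{|\xi|>R}\|\Box_\xi f\|_{L^\infty}\,d\xi
\leq\|\langle\xi\rangle^{-s}\|_{L^{q'}(|\xi|>R)}\,\|f\|_B
\lesssim R^{-\varepsilon}\lambda=1 .
\]
By Proposition \ref{prop prod}, there is a constant $C$ such that, for
$u,v\in B$,
\[
\|uv\|_A\leq C\|u\|_A\|v\|_A,\qquad
\|uv\|_B\leq C\big(\|u\|_B\|v\|_A+\|u\|_A\|v\|_B\big).
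\]
Induction on $m\geq1$ gives $\|h^m\|_A\leq C^{m-1}\|h\|_A^m$ and then
$\|h^m\|_B\leq m\,(C\|h\|_A)^{m-1}\|h\|_B$. Summing the exponential series in
$B$, we obtain
\begin{equation}\label{high}
\|e^{ih}\|_B\leq\|1\|_B+\|h\|_B\,e^{C\|h\|_A}\lesssim\lambda .
\end{equation}

By \eqref{alg}, \eqref{low} and \eqref{high},
$\|e^{if}\|_B\lesssim\|e^{ig}\|_B\|e^{ih}\|_B\lesssim(\lambda R)^K\lambda
=\lambda^N$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop main}]
Since $f$ is bounded, we may change $G$ outside a bounded interval without
changing $G(f)$, and so assume that $G$ is smooth and periodic. Then
$G(t)=\sum_{k\in\mathbb Z}c_ke^{ik\omega t}$ for some $\omega>0$, with rapidly
decreasing coefficients $c_k$. Lemma \ref{lem exp}, applied to $k\omega f$,
gives
\[
\sum_{k\in\mathbb Z}|c_k|\,\|e^{ik\omega f}\|_B
\lesssim\sum_{k\in\mathbb Z}|c_k|\,(1+|k|\,\omega\|f\|_B)^N<\infty .
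\]
Thus $\sum_kc_ke^{ik\omega f}$ converges in $B$. As
$B\hookrightarrow L^\infty$, its sum is $G(f)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm mod}]
Write $F(t)=tG(t)$ with $G(t)=\int_0^1F'(\theta t)\,d\theta$, a smooth
function. We have $f\in B$ by Lemma \ref{lem emb} (ii), so $G(f)\in B$ by
Proposition \ref{prop main}. Now \eqref{alg} with $p_1=p$ and $p_2=\infty$
shows that $F(f)=f\,G(f)\in M^{p,q}_s$.
\end{proof}

\begin{remark}
The period of $G$ can be chosen to depend only on an upper bound for $\|f\|_B$.
Hence the proof gives $\|F(f)\|_{M^{p,q}_s}\leq C_{F,\rho}\|f\|_{M^{p,q}_s}$
whenever $\|f\|_B\leq\rho$. The exponent $N$ has not been optimized.
\end{remark}

\section{Proof of Theorem \ref{thm fou}}\label{sec5}

As in \cite[Section 5]{KST}, we use Taylor's formula to bring out a high power
of $f$, but here we pass from modulation spaces to Fourier Lebesgue spaces.
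Since $q>1$, we can fix an integer $r\geq\max(2,q')$.

\begin{lemma}\label{lem fou}
For $s>n/q'$ we have
$M^{1,q}_s\hookrightarrow\FL^q_s\hookrightarrow M^{r,q}_s$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem fou}]
If $u\in M^{1,q}_s$, then $u\in L^1$ by Lemma \ref{lem emb} (i), and
\[
\widehat\phi(0)\,|\widehat u(\xi)|=|\mathcal F[\Box_\xi u](\xi)|
\leq\|\Box_\xi u\|_{L^1}.
\]
This gives the first embedding. Let now $u\in\FL^q_s$. As $r'\leq\min(2,q)$,
the Hausdorff--Young and H\"older inequalities give
\[
\langle\xi\rangle^s\|\Box_\xi u\|_{L^r}
\lesssim\langle\xi\rangle^s\|\widehat\phi(\cdot-\xi)\,\widehat u\|_{L^{r'}}
\lesssim\|\langle\cdot\rangle^s\widehat u\|_{L^q(\{\eta\,:\,|\eta-\xi|\leq1\})}.
\]
Taking the $L^q$-norm in $\xi$ proves the second embedding.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm fou}]
Write $F(t)=P(t)+t^rH(t)$, where $P$ is a polynomial with $P(0)=0$ and
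$H\in C^\infty(\R)$. We have $\FL^q_s\hookrightarrow\FL^1_0$ by H\"older's
inequality, so \eqref{young} with $a=|\widehat u|$ and $b=|\widehat v|$ shows
that $\FL^q_s$ is a multiplication algebra. Hence $P(f)\in\FL^q_s$.

By Lemmas \ref{lem fou} and \ref{lem emb} (ii), $f\in M^{r,q}_s\subset B$.
Repeated use of \eqref{alg} gives $f^k\in M^{r/k,q}_s$ for $1\leq k\leq r$, and
Proposition \ref{prop main} gives $H(f)\in B$. One more application of
\eqref{alg}, followed by Lemma \ref{lem fou}, shows that
$f^rH(f)\in M^{1,q}_s\subset\FL^q_s$.
\end{proof}

\end{document}
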